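\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\Aut{{\rm Aut}}
\def\Vol{{\rm Vol}}
\def\FF{{\mathcal F}}
\def\BB{{\mathcal B}}
\def\ee{{\mathbf e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}
\newenvironment{customproof}[1][]
{\par\noindent{\textbf{Proof of #1:}}\quad}{$\Box$ \vspace{2 ex}}

\title{A short proof that elliptic curves ordered by the coefficients have bounded average rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Janbazi proved that the $2$-Selmer groups of the elliptic curves $y^2=x^3+Ax+B$ over $\Q$, ordered by $\max(|A|,|B|)$, have average size at most $3$. The difficulty is to count integral binary quartic forms in a layer of bounded thickness around the cubic cone $J=0$. We give a short proof of this theorem, for all large families, and of the underlying asymptotic count of quartic forms. A classical identity between the derivatives of $J$ bounds the number of integral points in the layer uniformly in the cusp, with no loss. After this, only a qualitative equidistribution statement is needed, and it follows from the Riemann--Lebesgue lemma along the rays of the cone.
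\end{abstract}

\section{Introduction}

Each elliptic curve over $\Q$ has exactly one model $E_{A,B}:y^2=x^3+Ax+B$ in which $A$ and $B$ are integers and no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. The conjectures of Goldfeld and Katz--Sarnak suggest that the average rank is $1/2$ in any natural ordering. For the naive height $\max\{4|A|^3,27B^2\}$, Bhargava and Shankar \cite{BS} proved that the $2$-Selmer group $S_2(E)$ has average size $3$, and so obtained the first unconditional bound on the average rank.

This paper concerns the coefficient height
\[
h(E_{A,B}):=\max\{|A|,|B|\}.
\]
There are about $X^2$ curves with $h<X$, while the smallest naive height box containing them holds about $X^{5/2}$ curves. The averages in \cite{BS} therefore give no bound for this ordering. We give a new proof of the following result of Janbazi \cite[Theorem 1.1]{J}.

\begin{theorem}\label{main}
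We have
\[
\limsup_{X\to\infty}\ \frac{\sum_{h(E)<X}\#S_2(E)}{\sum_{h(E)<X}1}\ \le\ 3,
\]
where both sums run over elliptic curves $E$ over $\Q$.
\end{theorem}

As in \cite{J}, the bound holds in every large family defined by congruence conditions; see Theorem \ref{large}. A curve of rank $r$ satisfies $2r\le 2^r\le\#S_2(E)$, which gives:

\begin{cor}
The average rank of the elliptic curves over $\Q$ with $h(E)<X$ is at most $3/2+o(1)$.
\end{cor}

Following Birch and Swinnerton-Dyer \cite{BSD}, one represents $2$-Selmer elements by integral binary quartic forms, whose invariants $I$ and $J$ are fixed multiples of $A$ and $B$. The heart of the matter is thus to count classes of such forms with $I$ and $J$ in a square. Our argument also recovers this count, which is \cite[Theorem 1.3]{J}.

\begin{theorem}\label{quartic}
Let $N^{(i)}(X)$ be the number of $\GL_2(\Z)$-classes of irreducible integral binary quartic forms with $4-2i$ real roots and $\max\{|I|,|J|\}<X$. Then:
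\begin{itemize}
\item[\textnormal{(a)}] $N^{(0)}(X)=\frac{\zeta(2)}{27}X^2+o(X^2)$;
\item[\textnormal{(b)}] $N^{(1)}(X)=\frac{2\zeta(2)}{27}X^2+o(X^2)$;
\item[\textnormal{(c)}] $N^{(2)}(X)=\frac{2\zeta(2)}{27}X^2+o(X^2)$.
\end{itemize}
\end{theorem}

\subsection{Methods of proofs}

Put $\lambda=X^{1/2}$. Bhargava's averaging method expresses the number of classes as an integral, over $g$ in a fundamental domain $\FF$ for $\PGL_2(\Z)\backslash\PGL_2(\R)$, of the number of integral forms in a region
\begin{equation}\label{layer}
\{f\in\lambda g\BB:|J(f)|\ll\lambda^2\},
\end{equation}
where $\BB$ is compact. This region has volume of order $\lambda^4$ and bounded thickness, so Davenport's lemma gives no asymptotic.

Janbazi treats \eqref{layer} by passing to semi-invariants, fixing three coefficients, applying twisted Poisson summation in each fiber, estimating oscillatory integrals of Fresnel type, and reassembling the fibers. The cusp estimate in \cite{J} loses a factor $X^\epsilon$. Consequently all of these steps must save a power of $X$, uniformly as $g$ moves into the cusp.

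We keep the smooth averaging of \cite{BSS} and Janbazi's idea of combining it with Poisson summation. The rest is replaced by two observations.
\begin{enumerate}
\item Where $I\ne0$, the derivatives of $J$ in the last three coefficients have no common zero. These are exactly the directions that do not shrink in the cusp. Counting along one of them shows that \eqref{layer} contains $O(\lambda^4)$ forms without a rational root, uniformly in $g\in\FF$ (Lemma \ref{cusp}). By bounded convergence, it then suffices to treat one fixed $g$, with no rate of convergence.
\item For fixed $g$, we apply Poisson summation in the five original coordinates. Since the thickness of the layer does not shrink, it suffices to treat one fixed frequency. The layer is swept out by rays, on which the phase is linear. The Riemann--Lebesgue lemma therefore disposes of each nonzero frequency (Lemma \ref{fourier}).
\end{enumerate}
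Reducible forms and curves with rational $2$-torsion are then removed by congruences, where \cite{J} uses bounds for integral points on elliptic curves. The sieve needed for large families is done by an elementary count (Lemma \ref{tail}), where \cite{J} counts orbits a second time. We do not recover the power savings in the auxiliary estimates of \cite{J}, such as \cite[Theorem 1.5]{J}; the theorems above do not require them.

Several ingredients have precedents. The second observation is a case of the principle that dilates of a curved set equidistribute on a torus; see Randol \cite{R}. An analytic count in the main body is combined with Bhargava's method, for the quadric $I=0$, in work of Ruth and Alp\"oge; see \cite{A}. Discarding non-generic points by their splitting types is a device of Bhargava \cite{Bh}. The switch to a complementary divisor in Lemma \ref{tail} is classical, and is used for the naive height in \cite[\S2]{Ba}, following Estermann. We use no result of \cite{J}. What we need from \cite{BS} is stated below as (F1)--(F3) and (S1)--(S3), and none of it involves the height $h$.

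Section \ref{sec2} sets up the averaging and bounds the cusp. Section \ref{sec3} proves equidistribution, and Section \ref{sec4} deduces Theorem \ref{quartic} with congruence conditions. Section \ref{sec5} contains the application to Selmer groups.

\section{Counting classes of integral quartic forms near the cone $J=0$}\label{sec2}

For a ring $K$, let $V_K$ be the module of forms $f=ax^4+bx^3y+cx^2y^2+dxy^3+ey^4$ over $K$. The group $\PGL_2(K)$ acts by $g\cdot f(x,y)=f((x,y)g)/\det(g)^2$. This action preserves
\[
I=12ae-3bd+c^2,\qquad J=72ace+9bcd-27ad^2-27eb^2-2c^3,
\]
and hence $\Delta=(4I^3-J^2)/27$. Write $G=\PGL_2(\R)$ and $\Gamma=\PGL_2(\Z)$. The group $G$ preserves Lebesgue measure $df$ on $V_\R$, and the $\Gamma$-orbits on $V_\Z$ are the $\GL_2(\Z)$-classes.

The real forms with $\Delta\neq0$ fall into four sets $V_\R^{(i)}$, with $i\in\{0,1,2+,2-\}$. They consist, respectively, of the forms with four real roots, the forms with two real roots, the positive definite forms, and the negative definite forms. Put $(\varepsilon_i,n_i)=(-1,2)$ if $i=1$, and $(\varepsilon_i,n_i)=(1,4)$ otherwise. We use the following facts.

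\begin{itemize}
\item[(F1)] On $V_\R^{(i)}$ the sign of $\Delta$ is $\varepsilon_i$. Two forms in $V_\R^{(i)}$ with the same invariants are $G$-equivalent, and their stabilizers in $G$ have order $n_i$. A form in $V_\Q$ with $\Delta\ne0$ has trivial stabilizer in $\PGL_2(\Q)$ if its cubic resolvent $x^3-3Ix+J$ is irreducible \cite[\S2.1 and Theorem 3.2]{BS}.
\item[(F2)] Normalize Haar measure $dg$ on $G$ by $\Vol(\Gamma\backslash G)=2\zeta(2)$. If $f_{I,J}$ is a smoothly varying real form with invariants $(I,J)$ and $\Delta\neq0$, then the map $(g,I,J)\mapsto g\cdot f_{I,J}$ pulls $df$ back to $\frac1{27}\,dg\,dI\,dJ$ \cite[\S2.4]{BS}.
\item[(F3)] Let $V_\Z^*$ be the set of integral forms with $\Delta\ne0$ and no linear factor over $\Q$. The number of $\Gamma$-orbits on $V_\Z^*$ with $\max\{|I|^3,J^2/4\}\le T$ is $O(T^{5/6})$ \cite[Theorem 2.1 and Lemma 2.3]{BS}.
\end{itemize}

Call $f\in V_\Z$ \emph{generic} if it is irreducible over $\Q$ and has trivial stabilizer in $\PGL_2(\Q)$. Generic forms lie in $V_\Z^*$. Call $\phi:V_\Z\to[0,1]$ \emph{periodic} if it factors through $V_\Z/qV_\Z$ for some $q\ge1$, and write $\mu(\phi)$ for its mean value. We will prove the following refinement of Theorem \ref{quartic}.

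\begin{theorem}\label{count}
Let $R\subset\R^2$ be a bounded rectangle, and let $\phi$ be periodic and $\Gamma$-invariant. Let $\mathcal O^{(i)}(X)$ be the set of $\Gamma$-orbits on $V_\Z^*\cap V_\R^{(i)}$ with $(I/X,J/X)\in R$. Then:
\begin{itemize}
\item[\textnormal{(a)}] $\displaystyle\sum_{f\in\mathcal O^{(i)}(X)}\phi(f)=\frac{2\zeta(2)}{27n_i}\,\mu(\phi)\,\Vol\big(R\cap\{\varepsilon_iI>0\}\big)X^2+o(X^2)$;
\item[\textnormal{(b)}] only $o(X^2)$ of the orbits in $\mathcal O^{(i)}(X)$ are not generic.
\end{itemize}
\end{theorem}

\subsection{The smooth averaging formula}

For $-2<\sigma<2$, consider the following forms from \cite[Table 1]{BS}:
\begin{align*}
v^{(i)}(\sigma)&=x^3y-\tfrac{\varepsilon_i}{3}xy^3-\tfrac{\sigma}{27}y^4\qquad(i=0,1),\\
v^{(2+)}(\sigma)&=\tfrac1{16}x^4-\sqrt{\tfrac{2-\sigma}{27}}\,x^3y+\tfrac12x^2y^2+y^4,
\qquad v^{(2-)}(\sigma)=-v^{(2+)}(-\sigma).
\end{align*}
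Each $v^{(i)}$ is a smooth curve in $V_\R^{(i)}$ with invariants $(I,J)=(\varepsilon_i,\sigma)$. We now fix $i$ and abbreviate $v^{(i)},\varepsilon_i,n_i$ to $v,\varepsilon,n$.

Let $U$ be the open set of $f\in V_\R^{(i)}$ with $\varepsilon I>0$ and $|J|<2|I|^{3/2}$, and define
\[
\pi:G\times(0,\infty)\times(-2,2)\to U,\qquad \pi(g,\rho,\sigma)=\rho\, g\cdot v(\sigma).
\]
The form $\pi(g,\rho,\sigma)$ has invariants $(\varepsilon\rho^2,\rho^3\sigma)$. By (F1), every fiber of $\pi$ has $n$ points. By (F2),
\begin{equation}\label{jac}
\pi^*df=\tfrac{2}{27}\rho^4\,dg\,d\rho\,d\sigma.
\end{equation}
So $\pi$ is a smooth covering of degree $n$. Fix a nonnegative $\theta\in C_c^\infty(G)$ with integral $1$, and put
\[
\Theta(f):=\frac1n\sum_{\pi(g,\rho,\sigma)=f}\theta(g).
\]
The function $\Theta$ is bounded, smooth on $U$, zero outside $U$, and invariant under positive scaling. As $G$ is unimodular, $\int_G\Theta(g^{-1}\cdot f)\,dg=1$ for all $f\in U$. For $0<r_0<r_1$, let
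\[
\BB(r_0,r_1):=\pi\big({\rm supp}\,\theta\times[r_0,r_1]\times[-1,1]\big).
\]
This is a compact subset of $U$, and for every $\lambda>0$,
\begin{equation}\label{support}
\Theta(f)\ne0,\quad r_0\lambda\le|I(f)|^{1/2}\le r_1\lambda,\quad |J(f)|\le|I(f)|^{3/2}
\ \Longrightarrow\ f\in\lambda\BB(r_0,r_1).
\end{equation}

Given a function $W\ge0$ on $\R^2$, write $W(f)=W(I(f),J(f))$. For $\Gamma$-invariant $\phi:V_\Z\to[0,1]$, set
\[
N(\phi,W):=\sum_{f\in\Gamma\backslash(V_\Z^*\cap V_\R^{(i)})}\frac{\phi(f)W(f)}{\#\Aut_\Z(f)}.
\]
Here $\Aut_\Z(f)$ is the stabilizer of $f$ in $\Gamma$, which has order at most $4$ by (F1). Let $\FF$ be Gauss's fundamental domain for $\Gamma\backslash G$.

\begin{proposition}\label{average}
If $W$ vanishes outside $\{\varepsilon I>0,\ |J|\le|I|^{3/2}\}$, then
\[
N(\phi,W)=\int_\FF\ \sum_{f\in V_\Z^*}\phi(f)\,W(f)\,\Theta(g^{-1}\cdot f)\,dg.
\]
\end{proposition}
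\begin{proof}
Only forms in $U$ contribute to either side. For such an $f$,
\[
\int_\FF\sum_{f'\in\Gamma\cdot f}\Theta(g^{-1}\cdot f')\,dg
=\frac1{\#\Aut_\Z(f)}\int_G\Theta(g^{-1}\cdot f)\,dg=\frac1{\#\Aut_\Z(f)}.
\]
Multiply by $\phi(f)W(f)$ and sum over orbits.
\end{proof}

\subsection{A uniform bound in the cusp}

\begin{lemma}\label{cusp}
Let $\BB\subset V_\R$ be a compact set on which $I\neq0$. For all $\lambda\ge1$, $Z\ge\lambda^2$ and $g\in\FF$, we have
\[
\#\{f\in V_\Z^*\cap\lambda g\BB:|J(f)|\le Z\}\ll_\BB\lambda^2Z.
\]
\end{lemma}
\begin{proof}
There is a compact set $C\subset G$ such that every element of $\FF$ lies in ${\rm diag}(t^{-1},t)\,C$ for some $t\geq1$. Replacing $\BB$ by $C\BB$, we may assume that $g={\rm diag}(t^{-1},t)$ with $t\ge1$. Then $\lambda g$ multiplies the five coefficients by
\[
(L_a,L_b,L_c,L_d,L_e)=(\lambda t^{-4},\ \lambda t^{-2},\ \lambda,\ \lambda t^2,\ \lambda t^4),
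\]
whose product is $\lambda^5$. A form in $V_\Z^*$ has $a\ne0$. So either there is nothing to count, or $L_a\gg1$. In the latter case all five $L_k$ are $\gg1$.

Write $J_k=\partial J/\partial k$, so that
\begin{gather*}
J_a=72ce-27d^2,\qquad J_b=9cd-54be,\qquad J_c=72ae+9bd-6c^2,\\
J_d=9bc-54ad,\qquad J_e=72ac-27b^2.
\end{gather*}
Expanding gives the classical formula for the invariant $I$ of the Hessian,
\[
J_aJ_e-4J_bJ_d+3J_c^2=108I^2.
\]
Hence $J_c,J_d,J_e$ have no common zero on $\BB$, and $\max\{|J_c|,|J_d|,|J_e|\}\ge\delta$ on $\BB$ for some $\delta>0$. Differentiating $J(\lambda g\cdot u)=\lambda^3J(u)$ with respect to $u$, we see that each $f\in\lambda g\BB$ satisfies
\begin{equation}\label{steep}
|J_k(f)|\ge\delta\lambda^3/L_k
\end{equation}
for some $k\in\{c,d,e\}$.

Fix this $k$. The other four coefficients can be chosen in $O(\lambda^5/L_k)$ ways. Once they are chosen, $J$ is a polynomial of degree at most $3$ in the remaining one. The conditions \eqref{steep} and $|J|\le Z$ then define $O(1)$ intervals, each of length $O(ZL_k/\lambda^3)$ by the mean value theorem. Since $L_k\ge\lambda$ and $Z\ge\lambda^2$, we have $ZL_k/\lambda^3\ge1$. So these intervals contain $O(ZL_k/\lambda^3)$ integers. The product of the two counts is $O(\lambda^2Z)$.
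\end{proof}

The same lemma controls the forms whose invariant $I$ is small.

\begin{cor}\label{smallI}
For $1\le Y\le Z$, the number of $\Gamma$-orbits on $V_\Z^*$ with $|I|\le Y$ and $|J|\le Z$ is $O(YZ+Z^{5/3})$.
\end{cor}
\begin{proof}
By (F3), there are $O(Z^{5/3})$ such orbits with $|I|\le Z^{2/3}$. Each of the others satisfies $T<|I|\le4T$ for some $T=4^jZ^{2/3}<Y$ with $j\ge0$. In this range $|J|\le|I|^{3/2}$, so $\Delta$ has the sign of $I$. For each $i$, apply Proposition \ref{average} with $\phi=1$ and with $W$ the characteristic function of $\{T<\varepsilon I\le4T,\ |J|\le Z\}$. By \eqref{support} and Lemma \ref{cusp}, with $\lambda=T^{1/2}$ and $\BB=\BB(1,2)$, the integrand is $O(TZ)$. As $\FF$ has finite volume, the range contains $O(TZ)$ orbits. Now sum over $j$.
\end{proof}

\subsection{Estimates on non-generic forms}

\begin{lemma}\label{generic}
For every $\eta>0$, there is a periodic $\Gamma$-invariant function $\chi:V_\Z\to\{0,1\}$ with $\mu(\chi)<\eta$ that equals $1$ on all non-generic forms.
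\end{lemma}
\begin{proof}
Let $p\ge5$. Of the $p^5$ forms over $\F_p$, exactly $(p-1)(p^4-p^2)/4$ are irreducible, and exactly $(p^2-1)(p^3-p)/3$ are a linear form times an irreducible cubic. Each of these two types has proportion greater than $1/6$.

Suppose that both types occur among the reductions of $f\in V_\Z$. Then $f$ is irreducible over $\Q$, and its Galois group contains a $3$-cycle. A $3$-cycle permutes the roots of the cubic resolvent transitively, so $f$ is generic by (F1). Now fix $k$ primes $p\geq5$, and let $\chi(f)=1$ exactly when one of the two types occurs at none of them. By the Chinese remainder theorem, $\mu(\chi)\le2(5/6)^k$. Take $k$ large.
\end{proof}

\section{Equidistribution of integral quartic forms in a thin layer}\label{sec3}

Fix a smooth function $w\ge0$ with compact support in the open half-plane $\{(I,J):\varepsilon I>0\}$. Put $\lambda=X^{1/2}$ and
\[
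w_X(I,J):=w(I/X,J/X),\qquad\Psi_X(f):=\Theta(f)\,w_X(f).
\]
The aim of this section is the following statement, in which no uniformity in $g$ is claimed.

\begin{theorem}\label{equi}
For each fixed $g\in G$ and each periodic $\phi$,
\[
\lim_{X\to\infty}X^{-2}\sum_{f\in V_\Z}\phi(f)\,\Psi_X(g^{-1}\cdot f)=\frac{\mu(\phi)}{27n}\int_{\R^2}w.
\]
\end{theorem}

\subsection{Bounds on the Fourier transform}

Choose positive constants $r_0<r_1$ and $s_0$ such that $r_0^2\le\varepsilon I\le r_1^2$ and $|J|\le r_0^3s_0$ on the support of $w$. Put $\BB=\BB(r_0,r_1)$, and assume that $\lambda\ge\max\{1,s_0\}$. By \eqref{support}, $\Psi_X$ vanishes outside the compact subset $\lambda\BB$ of $U$. In particular, $\Psi_X\in C_c^\infty(V_\R)$. Write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$, and for a linear functional $\xi$ on $V_\R$ set
\[
\widehat\Psi_X(\xi):=\int_{V_\R}\Psi_X(f)\,\ee(-\xi(f))\,df.
\]

\begin{lemma}\label{fourier}
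We have:
\begin{itemize}
\item[\textnormal{(a)}] $\widehat\Psi_X(0)=\frac{X^2}{27n}\int_{\R^2}w$;
\item[\textnormal{(b)}] $\widehat\Psi_X(\xi)=o(X^2)$ for each fixed $\xi\ne0$;
\item[\textnormal{(c)}] $\widehat\Psi_X(\xi)\ll X^2(1+|\xi|)^{-6}$, uniformly in $X$ and $\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
Use the coordinates $f=\pi(g,\lambda r,s/\lambda)$. Then $(I/X,J/X)=(\varepsilon r^2,r^3s)$, and \eqref{jac} becomes $\frac2{27}X^2r^4\,dg\,dr\,ds$. Therefore
\begin{equation}\label{rays}
\frac{\widehat\Psi_X(\xi)}{X^2}=\frac{2}{27n}\int_G\theta(g)\int_{-s_0}^{s_0}
\left[\int_{r_0}^{r_1}r^4\,w(\varepsilon r^2,r^3s)\,\ee\Big(-r\lambda\,\xi\big(g\cdot v(s/\lambda)\big)\Big)\,dr\right]ds\,dg.
\end{equation}
The same coordinates show that the support of $\Psi_X$ has volume $O(X^2)$.

(a) Put $\xi=0$ in \eqref{rays}, and note that $(r,s)\mapsto(\varepsilon r^2,r^3s)$ has Jacobian $2r^4$ in absolute value.

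(b) Since $V_\R$ is an irreducible representation of $\SL_2(\R)$, the real analytic function $g\mapsto\xi(g\cdot v(0))$ is not identically zero on either component of $G$. So it is nonzero for almost all $g$. Fix such a $g$, and fix $s$. The bracket in \eqref{rays} is the Fourier transform of a function of $r$ that does not depend on $X$. It is evaluated at $\lambda\,\xi(g\cdot v(s/\lambda))$, which tends to $\pm\infty$. By the Riemann--Lebesgue lemma, the bracket tends to $0$. It is also uniformly bounded, so (b) follows by dominated convergence.

(c) The polynomials $I$ and $J$ have degree at most $3$. Hence all partial derivatives of positive order of $I/\lambda^2$ and $J/\lambda^2$ are $O(1)$ on $\lambda\BB$. The same holds for each derivative of $\Theta(f)=\Theta(f/\lambda)$. So all derivatives of $\Psi_X$ of order at most $6$ are $O(1)$, and they are supported on a set of volume $O(X^2)$. The bound follows trivially if $|\xi|\le1$, and by six integrations by parts otherwise.
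\end{proof}

\subsection{Proof of Theorem \ref{equi}}

Let $q$ be a period of $\phi$. The lattice $\Lambda=q\,g^{-1}\cdot V_\Z$ has covolume $q^5$ and does not depend on $X$. Let $\Lambda^\vee$ be its dual. For $f_0\in V_\Z$, Poisson summation gives
\[
X^{-2}\sum_{f\equiv f_0\ ({\rm mod}\ q)}\Psi_X(g^{-1}\cdot f)
=q^{-5}\sum_{\xi\in\Lambda^\vee}\ee\big(\xi(g^{-1}\cdot f_0)\big)\,X^{-2}\,\widehat\Psi_X(\xi).
\]
By Lemma \ref{fourier}(c), we may let $X\to\infty$ term by term. By (a) and (b), the limit is $q^{-5}(27n)^{-1}\int w$. Multiply by $\phi(f_0)$ and sum over $f_0$ modulo $q$. $\Box$

\section{Asymptotics for the number of classes}\label{sec4}

We first count with the smooth weight $w_X$ of Section \ref{sec3}.

\begin{proposition}\label{smooth}
If $\phi$ is periodic and $\Gamma$-invariant, then
\[
\lim_{X\to\infty}X^{-2}N(\phi,w_X)=\frac{2\zeta(2)}{27n}\,\mu(\phi)\int_{\R^2}w.
\]
\end{proposition}
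\begin{proof}
For large $X$, Proposition \ref{average} gives
\[
X^{-2}N(\phi,w_X)=\int_\FF X^{-2}\sum_{f\in V_\Z^*}\phi(f)\,\Psi_X(g^{-1}\cdot f)\,dg.
\]
By Lemma \ref{cusp} with $Z=\max\{1,r_0^3s_0\}X$, the integrand is bounded independently of $g$ and $X$.

Now fix $g$. The forms in $V_\Z\setminus V_\Z^*$ are non-generic. Applying Theorem \ref{equi} to the function $\chi$ of Lemma \ref{generic}, we see that adding these forms to the sum changes the integrand by at most $O(\eta)+o(1)$, for every $\eta>0$. So, by Theorem \ref{equi} for $\phi$, the integrand tends to $\mu(\phi)(27n)^{-1}\int w$. Since $\Vol(\FF)=2\zeta(2)$, bounded convergence finishes the proof.
\end{proof}

\begin{customproof}[Theorem \ref{count}]
Let $0<\eta<1$. By Corollary \ref{smallI}, there are $O_R(\eta X^2+X^{5/3})$ orbits in $\mathcal O^{(i)}(X)$ with $|I|\le\eta X$. For large $X$, all the other orbits have $4|I|^3>J^2$, and hence $\varepsilon I>\eta X$. Bound the characteristic function of $R\cap\{\varepsilon I>\eta\}$ above and below by functions $w$ as in Section \ref{sec3}, with integrals differing by at most $\eta$. Apply Proposition \ref{smooth} to both, and then let $\eta\to0$. This gives
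\begin{equation}\label{weighted}
\sum_{f\in\mathcal O^{(i)}(X)}\frac{\phi(f)}{\#\Aut_\Z(f)}=\frac{2\zeta(2)}{27n}\,\mu(\phi)\,\Vol\big(R\cap\{\varepsilon I>0\}\big)X^2+o(X^2).
\end{equation}
Take for $\phi$ the functions $\chi$ of Lemma \ref{generic}, whose means are arbitrarily small. Since $\#\Aut_\Z(f)\le4$, we obtain (b). Generic forms have $\#\Aut_\Z(f)=1$, so (a) follows from (b) and \eqref{weighted}.
\end{customproof}

Theorem \ref{quartic} is the case $\phi=1$ and $R=(-1,1)^2$, with the contributions of $i=2+$ and $i=2-$ added together. Indeed, the irreducible forms lie in $V_\Z^*$ and include all generic forms.

\section{The average size of the 2-Selmer group in a large family}\label{sec5}

Write $D=4A^3+27B^2$. For each prime $p$, let $\Sigma_p$ be a closed subset of $\Z_p^2\setminus\{D=0\}$ whose boundary has measure zero. Let $\Sigma_\infty\subset\R^2$ be one of $\{D>0\}$, $\{D<0\}$ and $\{D\ne0\}$, and let $\kappa\in\{1,2\}$ be the number of signs of $D$ that it allows. These data define the family $F$ of curves $E_{A,B}$ with $(A,B)\in\Sigma_p$ for all $p\le\infty$. Because of our choice of model, we may and do assume that $\Sigma_p$ is disjoint from $p^4\Z_p\times p^6\Z_p$. We assume that each $\Sigma_p$ has positive measure $M_p$, as is implicit in \cite{BS,J}, where one divides by the local masses.

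The family is \emph{large} if, for all but finitely many $p$, the set $\Sigma_p$ contains every pair with $p^2\nmid D$. The family of all elliptic curves is large. Theorem \ref{main} is therefore a case of the next result, which is \cite[Theorem 5.1]{J}.

\begin{theorem}\label{large}
For every large family $F$,
\[
\limsup_{X\to\infty}\ \frac{\sum_{E\in F,\ h(E)<X}\#S_2(E)}{\sum_{E\in F,\ h(E)<X}1}\ \le\ 3.
\]
\end{theorem}

\subsection{Counting the curves in a large family}

The shape of our box helps here. For fixed $A$ of size $X$, the values of $D$ lie in a short interval, of length $O(X^2)$ around a number of size $X^3$.

\begin{lemma}\label{tail}
Let $Q\ge3$ and let $X$ be large. The number of integer pairs with $|A|,|B|<X$ and $D\ne0$ such that $p^2\mid D$ for some prime $p>Q$ is
\[
O\left(\frac{X^2}{Q}+\frac{X^2}{\sqrt{\log X}}\right).
\]
\end{lemma}
\begin{proof}
Put $P=X\sqrt{\log X}$, and first let $Q<p\le P$. If $p\mid A$, then $p\mid B$. Since $(A,B)\ne(0,0)$, this forces $p<X$ and leaves $O(X^2/p^2)$ pairs. If $p\nmid A$, then $A$ confines $B$ to at most two classes modulo $p^2$, which leaves $O(X^2/p^2+X)$ pairs. There are $O(P/\log P)$ primes up to $P$, so the sum over these $p$ is within the stated bound.

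Now fix $A$, and suppose that $D=\ell p^2$ with $\ell\neq0$ and $p>P$. Then $|D-4A^3|<27X^2<|D|/2$. Hence $|D|\asymp|A|^3$, so that
\[
0<|\ell|\ll|A|^3/P^2,\qquad p\asymp(|A|^3/|\ell|)^{1/2}.
\]
For given $\ell$, the number $p^2$ lies in an interval of length $27X^2/|\ell|$. So $p$ lies in an interval of length $O(X^2|A|^{-3/2}|\ell|^{-1/2})$. The number of pairs $(\ell,p)$ is thus
\[
\ll\sum_{0<|\ell|\ll|A|^3/P^2}\left(1+\frac{X^2}{|A|^{3/2}|\ell|^{1/2}}\right)
\ll\frac{X^3}{P^2}+\frac{X^2}{P}\ll\frac{X}{\sqrt{\log X}}.
\]
Each triple $(A,\ell,p)$ determines $B$ up to sign. Summing over $A$ completes the proof.
\end{proof}

\begin{proposition}\label{curves}
If $F$ is large, then $\prod_pM_p>0$ and
\[
\#\{E\in F:h(E)<X\}=2\kappa X^2\prod_pM_p+o(X^2).
\]
\end{proposition}
\begin{proof}
For $p\ge5$, the set $\{p^2\mid D\}\subset\Z_p^2$ has measure at most $3/p^2$, by the two cases at the start of the last proof. So the product is positive. For all but $O(X^{5/3})$ pairs with $|A|,|B|<X$, the sign of $D$ is that of $A$. Each $\Sigma_p$ can be approximated in measure, from inside and outside, by unions of residue classes. Hence the conditions at infinity and at the primes $p\le Q$ hold for $2\kappa X^2\prod_{p\le Q}M_p+o(X^2)$ pairs. For large $Q$, Lemma \ref{tail} shows that the remaining conditions remove $O(X^2/Q)+o(X^2)$ of them. Let $Q\to\infty$.
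\end{proof}

\subsection{Proof of the main theorem}

A form $f$ is \emph{soluble} over a field $K$ if $z^2=f(x,y)$ has a solution over $K$ with $(x,y)\ne(0,0)$. It is \emph{locally soluble} if it is soluble over $\R$ and over every $\Q_p$. For $f\in V_{\Z_p}$ with $\Delta\ne0$, let $m_p(f)$ be the number of cosets $\PGL_2(\Z_p)\gamma$ in $\PGL_2(\Q_p)$ with $\gamma\cdot f\in V_{\Z_p}$. By the orbit--stabilizer formula, this is the weight $m_p$ of \cite[\S3.2]{BS}.

Define $\phi_p:V_{\Z_p}\to[0,1]$ as follows. Put $\phi_p(f)=1/m_p(f)$ if $f$ is soluble over $\Q_p$ and has invariants $(-48A,-1728B)$ for some $(A,B)\in\Sigma_p$. Otherwise put $\phi_p(f)=0$. We need three facts, none of which refers to a height.

\begin{itemize}
\item[(S1)] The non-identity elements of $S_2(E_{A,B})$ are in bijection with the $\PGL_2(\Q)$-equivalence classes of locally soluble forms in $V_\Z^*$ with invariants $(-48A,-1728B)$ \cite[Theorem 3.5]{BS}.
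\item[(S2)] If $f\in V_\Z$ is generic, then its $\PGL_2(\Q)$-equivalence class in $V_\Z$ consists of $\prod_pm_p(f)$ orbits of $\Gamma$ \cite[Proposition 3.6]{BS}.
\item[(S3)] By the local computation in \cite[Proposition 3.9]{BS}, written in the coordinates $(A,B)$,
\[
\int_{V_{\Z_p}}\phi_p\,df=\left|\frac{2^{10}}{27}\right|_p(1-p^{-2})\int_{\Sigma_p}
\frac{\#\big(E_{A,B}(\Q_p)/2E_{A,B}(\Q_p)\big)}{\#E_{A,B}(\Q_p)[2]}\,|81|_p\,dA\,dB.
\]
\end{itemize}
The quotient in the last integral equals $|2|_p^{-1}$, because $E_{A,B}(\Q_p)$ has a subgroup of finite index isomorphic to $\Z_p$. Thus $\int\phi_p=|1536|_p(1-p^{-2})M_p$, and
\begin{equation}\label{product}
\prod_p\int_{V_{\Z_p}}\phi_p\,df=\frac{1}{1536\,\zeta(2)}\prod_pM_p.
\end{equation}

The function $\phi_p$ is locally constant outside a closed set of measure zero. Indeed, the boundary of $\Sigma_p$ has measure zero, and where $\Delta\ne0$, solubility is locally constant by Hensel's lemma and compactness. So is $m_p$: if $\gamma$ has elementary divisors $1,p^j$ and both $f$ and $\gamma\cdot f$ are integral, then $p^{2j}\mid\Delta(f)$, so only finitely many cosets matter near a given $f$. Consequently the functions
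\[
\phi_{p,k}(f):=\sup\{\phi_p(f'):f'\equiv f\ ({\rm mod}\ p^k)\}
\]
decrease to $\phi_p$ almost everywhere as $k\to\infty$. Their restrictions to $V_\Z$ are periodic and $\Gamma$-invariant.

\medskip
\begin{customproof}[Theorem \ref{large}]
Let $R=(-48,48)\times(-1728,1728)$, and let $\mathcal O^{(i)}(X)$ be as in Theorem \ref{count}. For the forms in (S1), $\Delta$ and $D$ have opposite signs. Negative definite forms are not soluble over $\R$. So curves with $D>0$ involve only $i=1$, and curves with $D<0$ involve only $i=0$ and $i=2+$. Below, $i$ runs over the indices that arise in this way from $\Sigma_\infty$. Since $\frac1{n_1}=\frac1{n_0}+\frac1{n_{2+}}=\frac12$, we have $\sum_i1/n_i=\kappa/2$.

By Theorem \ref{count}(b), the non-generic classes in (S1) account for $o(X^2)$ Selmer elements in total. By (S2), the weights $\prod_p\phi_p(f)$ of the $\Gamma$-orbits in each generic class attached to a curve in $F$ add up to $1$. Since $\phi_p\le\phi_{p,k}\le1$, it follows that for any fixed $Q$ and $k$,
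\[
\sum_{E\in F,\ h(E)<X}\big(\#S_2(E)-1\big)\le\sum_i\sum_{f\in\mathcal O^{(i)}(X)}\ \prod_{p\le Q}\phi_{p,k}(f)+o(X^2).
\]
Each half $R\cap\{\varepsilon_iI>0\}$ has area $2\cdot48\cdot1728$. By Theorem \ref{count}(a), the right side divided by $X^2$ tends to
\[
\frac{2\zeta(2)}{27}\cdot\frac\kappa2\cdot2\cdot48\cdot1728\prod_{p\le Q}\int_{V_{\Z_p}}\phi_{p,k}\,df
=4\kappa\cdot1536\,\zeta(2)\prod_{p\le Q}\int_{V_{\Z_p}}\phi_{p,k}\,df.
\]
Let $k\to\infty$ and then $Q\to\infty$. By \eqref{product},
\[
\limsup_{X\to\infty}X^{-2}\sum_{E\in F,\ h(E)<X}\big(\#S_2(E)-1\big)\le4\kappa\prod_pM_p.
\]
This is twice the constant in Proposition \ref{curves}. Hence the average of $\#S_2(E)-1$ has limit superior at most $2$, which proves Theorem \ref{large} and Theorem \ref{main}.
\end{customproof}

\end{document}
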